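\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\fib}{\mathrm{fiber}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}

\title{Anti-Foundation at Every Type Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Univalent material set theory has a well-founded model at each type level $n$, namely the initial algebra of a functor $P^n_U$ which generalises the powerset. We construct the dual models. In homotopy type theory with propositional resizing, $P^n_U$ has a terminal coalgebra for every $n$, so Aczel's anti-foundation axiom has a model at every level. This was known for $n=0$ and $n=\infty$. The construction is uniform in $n$ and uses no choice. It rests on a notion of bisimulation in which pairs of vertices are replaced by $n$-spheres of vertices.

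The definition of the model, its fixed-point property and the uniqueness of decorations need no resizing. We identify exactly what the existence of decorations needs: it holds at all levels if and only if it holds at level $0$, if and only if coinductively defined predicates are small.

Finally, we give a sheaf model which satisfies this principle and in which the Dedekind reals are not small. Hence the terminal coalgebras do not imply resizing. The same model shows that homotopy type theory does not prove subset collection for the cumulative hierarchy, which answers a question in the HoTT Book.
\end{abstract}

\section{Introduction}

Material set theory has two canonical universes. The cumulative hierarchy is the initial algebra of the powerset functor. Aczel's universe of non-wellfounded sets \cite{aczel} is its terminal coalgebra. The latter is characterised by the anti-foundation axiom (AFA): the vertices of any graph can be decorated with sets, in exactly one way, so that the elements of each set are the sets decorating its children.

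Gylterud and Stenholm \cite{umst} asked what material set theory becomes at the higher type levels of homotopy type theory (HoTT). At level $n$, elementhood is an $(n-1)$-type, and the powerset is replaced by
\[ P^n_U\,X := \sum_{A:U} (A \hookrightarrow_{n-1} X), \]
the type of $(n-1)$-truncated maps from small types into $X$. They showed that fixed-points of $P^n_U$ model higher versions of the set-theoretic axioms, and they constructed the initial algebras $V^n$.

The other universe has been missing. Gylterud, Stenholm and Veltri \cite{gsv} formulated an axiom $n$-AFA at each level and proved that terminal coalgebras of $P^n_U$ satisfy it. For $n=\infty$ the terminal coalgebra is an M-type, and for $n=0$ they construct one from propositional resizing. For the levels in between, they dualise the construction of $V^n$ and obtain models of Scott's anti-foundation axiom instead. In this paper we construct the terminal coalgebras at all levels.

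At level $0$ one takes a quotient by the greatest bisimulation. At higher levels a decoration does two different things. It creates identifications: the multiset $\{\emptyset,\emptyset\}_1$ has a non-trivial automorphism, although it decorates a graph whose vertices form a set. It also destroys identifications, as Example \ref{ex} will show. A direct quotient would seem to require a bisimulation together with a tower of coherences, growing with $n$.

We avoid the tower by separating the two effects. Unfolding a graph into a tree creates all the identifications that are needed. What has to be done beforehand takes place in dimension $n$ only, and is controlled by a mere predicate on $n$-spheres of vertices. We call the relevant predicates \emph{spherical bisimulations}. A $0$-sphere is a pair, so at level $0$ they are ordinary bisimulations.

\subsection{Contributions}

\begin{itemize}
\item A predicative construction of a locally small fixed-point $Z^n$ of $P^n_U$ (Theorem \ref{thm:fixed}), in which every graph has at most one decoration (Theorem \ref{thm:unique}).
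\item The main result: with propositional resizing, $Z^n$ is the terminal $P^n_U$-coalgebra for every $n$, and hence a model of $n$-AFA (Corollary \ref{cor:main}).
\item An exact replacement for resizing. Terminal coalgebras exist at all levels if and only if one exists at level $0$, if and only if a principle of \emph{small coinduction} holds (Theorem \ref{thm:equiv}).
\item A model of HoTT with small coinduction in which resizing fails, the Dedekind reals are not small, and $V^0$ and $Z^0$ do not satisfy subset collection (Theorem \ref{thm:model}).
\end{itemize}

It is asked in \cite{gsv} whether $P^0_U$ has a terminal coalgebra without any extra assumption. We do not settle this. Theorem \ref{thm:equiv} reduces the question to the provability of small coinduction.

\subsection{Notation and universes}

We follow the HoTT Book \cite{hott} and \cite{umst}. There are two univalent universes $U:\Type$, closed under the usual type formers and under pushouts. A type is \emph{small} if it is equivalent to a type in $U$, and \emph{locally small} if its identity types are small. It is \emph{$k$-locally small} if its $k$-fold iterated identity types are small. Being small is a proposition. Both universes have truncations, and the image of a small type in a locally small type is small \cite{rijke}. The symbol $\exists$ denotes mere existence.

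We use the following facts from \cite{hott,rms}.
\begin{itemize}
\item[(C1)] Restricting sections along a $k$-connected map is an equivalence for families of $k$-types, and an embedding for families of $(k+1)$-types \cite[Lemmas 7.5.7 and 8.6.1]{hott}.
\item[(C2)] Every map factors as a $k$-connected map followed by a $k$-truncated one. Both classes are closed under composition, and the first is closed under pushouts. If $g$ and $g\circ f$ are $k$-truncated, so is $f$.
\item[(C3)] The sphere $S^n$ is $(n-1)$-connected. A type $F$ is an $(n-1)$-type if and only if the constant-function map $F\to(S^n\to F)$ is an equivalence.
\end{itemize}

From \cite[Section 4]{umst} we use that identifications in $P^n_U X$ are families of equivalences between fibers, so that $P^n_UX$ is an $n$-type. The functor acts on a map by postcomposing with it and taking the $(n-1)$-image. For this to be defined, the carriers of coalgebras are taken to be $(n+1)$-locally small.

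Throughout, $n:\mathbb N$ is a variable of the type theory. Resizing is assumed only where stated.

\section{Graphs and decorations}

\subsection{Spheres}

\begin{definition}
A \textbf{sphere} in $X$ is a map $\gamma:S^n\to X$. It is \textbf{null} if it is merely equal to a constant map. A map $h:X\to Y$ \textbf{kills} $\gamma$ if $h\circ\gamma$ is null. The \textbf{kernel}, $\ker h$, is the predicate of being killed by $h$.
\end{definition}

For $n=0$, a sphere is a pair of points, and it is null if they are merely equal. For $n>0$, a sphere is null if the corresponding $n$-loop is merely trivial. Thus being null is a small proposition when $X$ is $(n+1)$-locally small. If $X$ is an $n$-type, then $X\to(S^n\to X)$ is an embedding by (C1), and the word ``merely'' can be dropped.

\begin{lemma}\label{lem:sections}
Let $F$ be a family of types over $S^n$, and let $s:S^n$.
\begin{enumerate}
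\item If $F$ consists of $(n-1)$-connected types, evaluation $\prod_t F\,t\to F\,s$ is surjective. In particular, spheres merely lift along $(n-1)$-connected maps.
\item If $F$ consists of $(n-1)$-types, evaluation is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, a fiber of evaluation is the value of $F$ at the other point. For $n>0$ we may assume $s=\base$, as $S^n$ is connected and the claims are propositions. A fiber of evaluation is then an $n$-fold iterated identity type of $F\,\base$. In either case the fiber is $(-1)$-connected under the first hypothesis and a proposition under the second.
\end{proof}

\begin{lemma}\label{lem:reflect}
A map $g:X\to Y$ between $n$-types is $(n-1)$-truncated if and only if every sphere in $\ker g$ is null.
\end{lemma}

\begin{proof}
The maps $X\to(S^n\to X)$ and $Y\to(S^n\to Y)$ are embeddings. The condition on $\ker g$ therefore says that the square which they form with $g$ is a pullback. This means that $F\to(S^n\to F)$ is an equivalence for each fiber $F$ of $g$. Now apply (C3).
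\end{proof}

\begin{lemma}\label{lem:factor}
Let $q:X\to X'$ be $(n-1)$-connected, and let $h:X\to Y$ be a map into an $n$-type. If $\ker q\subseteq\ker h$, then $h$ factors through $q$.
\end{lemma}

\begin{proof}
Let $F$ be a fiber of $q$. Factor the restriction of $h$ as $F\to I\to Y$, with the first map $(n-1)$-connected and the second $(n-1)$-truncated. Then $I$ is an $(n-1)$-connected $n$-type.

A sphere in $I$ merely lifts to $F$. The lift is killed by $q$, and hence by $h$. By Lemma \ref{lem:reflect} the original sphere is null in $I$. The same lemma, applied to $I\to\mathbf 1$, shows that $I$ is an $(n-1)$-type. Thus $I$ is contractible. Its center gives a point of $Y$, together with a homotopy from $h|_F$ to the constant map at that point. These data, over all fibers, form the factorisation.
\end{proof}

\subsection{Open morphisms}

\begin{definition}
A \textbf{graph} is a type $X:\Type$ together with, for each $x:X$, a type $\ol x:U$ and a \textbf{child map} $\wt x:\ol x\to X$. We write $z\in x:=\fib\,\wt x\,z$. The graph is \textbf{small} if $X$ is small. It has \textbf{level $n$} if $X$ is an $n$-type and all child maps are $(n-1)$-truncated.
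\end{definition}

So graphs are the coalgebras of the polynomial functor $P^\infty_U X:=\sum_{A:U}(A\to X)$, and every $P^n_U$-coalgebra is a graph.

\begin{definition}
A \textbf{morphism} of graphs consists of a map $h:X\to Y$, maps $h_x:\ol x\to\ol{h\,x}$, and homotopies $\wt{h\,x}\circ h_x\sim h\circ\wt x$. It is \textbf{open} if every $h_x$ is $(n-1)$-connected, and \textbf{strict} if every $h_x$ is an equivalence. The type of open morphisms is denoted $\Open(X,Y)$.
\end{definition}

Both classes are closed under composition. By univalence, strict morphisms are the homomorphisms of $P^\infty_U$-coalgebras. A \emph{subgraph} is a subtype closed under children. Its inclusion is strict.

\begin{proposition}\label{prop:dec}
If the child maps of $Y$ are $(n-1)$-truncated, then
\[ \Open(X,Y)\simeq\sum_{h:X\to Y}\prod_{x:X}D(h,x),\qquad\text{where}\qquad
D(h,x):=\prod_{z:Y}\Big(\big\|\fib\,(h\circ\wt x)\,z\big\|_{n-1}\simeq (z\in h\,x)\Big). \]
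In particular, the open morphisms between $P^n_U$-coalgebras are their homomorphisms.
\end{proposition}

\begin{proof}
A map $h_x$ with its homotopy amounts to a family of maps $\fib\,(h\circ\wt x)\,z\to(z\in h\,x)$. The map $h_x$ is $(n-1)$-connected exactly when all of these are. As their codomains are $(n-1)$-types, this holds exactly when they induce equivalences from the $(n-1)$-truncations. For $P^n_U$-coalgebras, $D(h,x)$ is equivalent to the type of identifications of $P^n_U\,h\,(\ol x,\wt x)$ with $(\ol{h\,x},\wt{h\,x})$.
\end{proof}

An open morphism into such a $Y$ is thus a \emph{decoration} of $X$ at level $n$.

\begin{lemma}\label{lem:strict}
Let $h:X\to Y$ be open, with $Y$ of level $n$. If $h\circ\wt x$ is $(n-1)$-truncated, then $h_x$ is an equivalence.
\end{lemma}

\begin{proof}
The map $h_x$ is $(n-1)$-truncated by (C2), and it is $(n-1)$-connected.
\end{proof}

\begin{lemma}\label{lem:descent}
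Let $q:X\to X'$ be an open morphism whose underlying map is $(n-1)$-connected, and let $Y$ have level $n$. Suppose that the underlying map of every open morphism $X\to Y$ factors through $q$. Then there is an equivalence $\Open(X',Y)\simeq\Open(X,Y)$, given on underlying maps by precomposition with $q$.
\end{lemma}

\begin{proof}
Let $k:X'\to Y$. Since $q_x$ is $(n-1)$-connected, the fibers of $k\circ q\circ\wt x$ and of $k\circ\wt{q\,x}$ have equivalent $(n-1)$-truncations. Hence
\[ \prod_{x:X}D(k\circ q,x)\simeq\prod_{x:X}D(k,q\,x)\simeq\prod_{x':X'}D(k,x'). \]
The second step is (C1), since $D(k,x')$ is an $(n-1)$-type. By (C1) again, $k\mapsto k\circ q$ is an embedding. By assumption, its image contains every $h$ for which $\prod_xD(h,x)$ is inhabited. Summing over $k$ gives the equivalence.
\end{proof}

\subsection{Trees}

Let $M$ be the terminal $P^\infty_U$-coalgebra, the type of possibly non-wellfounded trees with small branching types. It is the limit of the sequence $(P^\infty_U)^k\,\mathbf 1$ \cite{acs}. By univalence each term of this sequence is locally small, and hence so is $M$.

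For every graph $X$, the type of strict morphisms $X\to M$ is contractible. We call its center the \emph{unfolding} and denote it by $u$. Consequently, the strict morphisms from $X$ to a given subgraph of $M$ form a proposition.

\begin{lemma}\label{lem:small}
Let $X$ be a graph and $g:I\to X$ a map with $I:U$. Then $g$ factors through a strict morphism $T\to X$ with $T$ small. If $X$ is locally small, the least subgraph of $X$ containing the values of $g$ exists and is small.
\end{lemma}

\begin{proof}
Put $T_0:=I$ and $g_0:=g$. Put $T_{k+1}:=\sum_{t:T_k}\ol{g_k\,t}$ and $g_{k+1}(t,a):=\wt{g_k\,t}\;a$. Let $T:=\sum_kT_k$, where $t:T_k$ has the children $(t,a)$ for $a:\ol{g_k\,t}$. The maps $g_k$ form a strict morphism, whose image is the required subgraph.
\end{proof}

\section{Spherical bisimulations}

Given a sphere $\gamma$ in a graph and a section $\alpha:\prod_{s}\ol{\gamma\,s}$, we obtain a sphere of children
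\[ \gamma\cdot\alpha:=\lambda s.\,\wt{\gamma\,s}\,(\alpha\,s). \]

\begin{definition}
A \textbf{(spherical) bisimulation} on a graph $X$ is a mere predicate $R$ on the spheres in $X$ such that, for all $\gamma$ in $R$, all $s:S^n$ and all $a:\ol{\gamma\,s}$,
\[ \exists\Big(\alpha:\prod_{t:S^n}\ol{\gamma\,t}\Big).\ (\alpha\,s=a)\times R(\gamma\cdot\alpha). \]
It is \textbf{small} if its values are small propositions.
\end{definition}

For $n=0$ this says that each child of either of two related vertices is related to some child of the other. For $n=1$ it says that a loop in $R$ lifts, starting from any child, to a loop of children which is again in $R$.

\begin{lemma}\label{lem:bisim}
Let $h:X\to Y$ be open.
\begin{enumerate}
\item The preimage under $h$ of a bisimulation on $Y$ is a bisimulation.
\item The kernel of $h$ is a bisimulation. It is small if $Y$ is $(n+1)$-locally small.
\item The image $h[R]:=\lambda\delta.\,\exists\gamma.\,R\,\gamma\times(h\circ\gamma=\delta)$ of a bisimulation $R$ on $X$ is a bisimulation. It is small if $X$ and $R$ are small and $Y$ is locally small.
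\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $h\circ\gamma$ lies in a bisimulation $R$, and let $a:\ol{\gamma\,s}$. There is a section $\beta$ through $h_{\gamma s}\,a$ such that $(h\circ\gamma)\cdot\beta$ is in $R$. The types $\fib\,h_{\gamma t}\,(\beta\,t)$ are $(n-1)$-connected, and $a$ gives an element of the one at $s$. By Lemma \ref{lem:sections}, $\beta$ lifts to a section $\alpha$ through $a$. Then $h\circ(\gamma\cdot\alpha)=(h\circ\gamma)\cdot\beta$, as required.

(2) The null spheres form a bisimulation, as witnessed by constant sections. The kernel is its preimage.

(3) Let $\gamma$ be in $R$ and $b:\ol{h(\gamma\,s)}$. Since $h_{\gamma s}$ is surjective, we may assume $b=h_{\gamma s}\,a$. Take a section $\alpha$ through $a$ with $\gamma\cdot\alpha$ in $R$. Then $\lambda t.\,h_{\gamma t}(\alpha\,t)$ is a section through $b$, and its sphere of children is $h\circ(\gamma\cdot\alpha)$.
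\end{proof}

\subsection{Quotients}

Let $X$ be small and let $R$ be a small predicate on its spheres. Define $X/R$ to be the $n$-truncation of the pushout of
\[ X\ \longleftarrow\ \Big(\sum_\gamma R\,\gamma\Big)\times S^n\ \longrightarrow\ \sum_\gamma R\,\gamma, \]
where the left map is evaluation. This is a small $n$-type. The canonical map $q:X\to X/R$ kills the spheres in $R$, and it is $(n-1)$-connected by (C2) and (C3). Any map from $X$ to an $n$-type which kills the spheres in $R$ factors through $q$.

\begin{proposition}\label{prop:quot}
If $R$ is a small bisimulation on a small graph $X$, then $X/R$ is a graph of level $n$ in such a way that $q$ is open.
\end{proposition}

\begin{proof}
Write $Q:=X/R$, and let $m:X\to P^n_UQ$ send $x$ to the $(n-1)$-image of $q\circ\wt x$. We show that $m$ kills every $\gamma$ in $R$. Fix $z:Q$, and consider the fiber of $m(\gamma\,s)$ over $z$:
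\[ F\,s:=\Big\|\sum_{a:\ol{\gamma\,s}}q\,(\wt{\gamma\,s}\;a)=z\Big\|_{n-1}. \]

We claim that evaluation $\prod_tF\,t\to F\,s$ is surjective. It is enough to treat an element $|(a,p)|$. Since $R$ is a bisimulation, we may assume $a\equiv\alpha\,s$ for a section $\alpha$ with $\gamma\cdot\alpha$ in $R$. As $q$ kills $\gamma\cdot\alpha$, there are $c:Q$ and paths $H_t:q((\gamma\cdot\alpha)\,t)=c$. Then
\[ \lambda t.\ \big|(\alpha\,t,\ H_t\cdot H_s^{-1}\cdot p)\big| \]
is a section of $F$ through the given element, which proves the claim.

By Lemma \ref{lem:sections}, evaluation is therefore an equivalence at each $s$. This gives $F\,s\simeq F\,\base$ for all $s$ and $z$, and so $m(\gamma\,s)=m(\gamma\,\base)$ for all $s$.

Since $P^n_UQ$ is an $n$-type, we obtain $m':Q\to P^n_UQ$ with $m'\circ q\sim m$. The map $m'$ makes $Q$ a graph of level $n$. The homotopy makes $q$ open, by Proposition \ref{prop:dec}.
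\end{proof}

\subsection{Strong extensionality}

\begin{definition}
A graph is \textbf{strongly extensional} if it has level $n$ and every sphere belonging to a small bisimulation on it is null.
\end{definition}

\begin{example}\label{ex}
Let $n=1$, and let $\varphi$ be a surjective endomorphism of a non-trivial group $G$. Make $BG$ a graph by letting $\ol x$ be the fiber of $B\varphi$ over $x$, with the projection as child map. This graph has level $1$. Each $\ol x$ is connected, so there is an open morphism to the graph with one vertex and one edge, which pictures the Quine atom. Its kernel contains all loops, so $BG$ is not strongly extensional. If $\varphi$ is not injective, unfolding does not find this decoration, since it retains the branching type $B(\ker\varphi)$.
\end{example}

\begin{lemma}\label{lem:se}
Let $X$ be strongly extensional, and let $Y$ be a locally small graph of level $n$. Every open morphism $X\to Y$ is $(n-1)$-truncated and strict.
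\end{lemma}

\begin{proof}
Its kernel is a small bisimulation, and hence consists of null spheres. Apply Lemma \ref{lem:reflect} and then Lemma \ref{lem:strict}.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $h:X\to Y$ be open and $(n-1)$-truncated. Suppose that $X$ is small and of level $n$, and that $Y$ is locally small and strongly extensional. Then $X$ is strongly extensional.
\end{lemma}

\begin{proof}
If $\gamma$ lies in a small bisimulation $R$, then $h\circ\gamma$ lies in the small bisimulation $h[R]$, and so is null. By Lemma \ref{lem:reflect}, $\gamma$ is null.
\end{proof}

For graphs of trees, Lemma \ref{lem:se} has a converse. It will show that the identifications created by unfolding never call for a second quotient.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a small subgraph of $M$. Suppose that $q:Y\to Y/R$ is strict for every small bisimulation $R$ on $Y$. Then $Y$ is strongly extensional.
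\end{lemma}

\begin{proof}
Let $u:Y/R\to M$ be the unfolding. The composite $u\circ q$ is strict, so it is the inclusion of $Y$. As $q$ is surjective, $u$ takes its values in $Y$, and it is thus a retraction of $q$. Hence every sphere killed by $q$ is null, and this includes the spheres in $R$.

It remains to see that $Y$ has level $n$. Take for $R$ the empty bisimulation. Then $Y$ is a retract of an $n$-type, and $q$ is $(n-1)$-truncated by Lemma \ref{lem:reflect}. The map $q\circ\wt y\sim\wt{q\,y}\circ q_y$ is $(n-1)$-truncated because $q_y$ is an equivalence. By (C2), so is $\wt y$.
\end{proof}

\section{The fixed-point $Z^n$}

\begin{definition}
Let $Z^n$ be the subtype of those $t:M$ for which there exist a small strongly extensional graph $X$ and $x:X$ with $u\,x=t$.
\end{definition}

This is a subgraph of $M$, since unfolding is strict. In particular, it is locally small.

\begin{proposition}\label{prop:se}
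Every small subgraph of $Z^n$ is strongly extensional, and so is $Z^n$.
\end{proposition}

\begin{proof}
Let $Y$ be a small subgraph, $R$ a small bisimulation on it, and $y:Y$. By Lemma \ref{lem:criterion}, it suffices to show that $q_y$ is an equivalence. This is a proposition, so we may assume $y=u\,x$ for a vertex $x$ of a small strongly extensional graph $X$.

The preimage $X_0:=u^{-1}(Y)$ is a small subgraph of $X$. It is strongly extensional by Lemma \ref{lem:sub}. By Lemma \ref{lem:se}, the open morphism $q\circ u:X_0\to Y/R$ is strict. So $q_y\circ u_x$ is an equivalence. As $u_x$ is an equivalence, so is $q_y$.

By Lemma \ref{lem:small}, any two points of $Z^n$ lie in a small subgraph, and so does any sphere. It follows that $Z^n$ has level $n$. Small bisimulations restrict to subgraphs, so it also follows that $Z^n$ is strongly extensional.
\end{proof}

\begin{theorem}\label{thm:fixed}
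The map $t\mapsto(\ol t,\wt t)$ is an equivalence $Z^n\simeq P^n_UZ^n$.
\end{theorem}

\begin{proof}
The map is a restriction of $M\simeq P^\infty_UM$ to subtypes, so it is an embedding. Let $A:U$, let $g:A\to Z^n$ be $(n-1)$-truncated, and let $t:M$ be the tree with child map $g$. We must show that $t$ lies in $Z^n$.

Take a small subgraph $Y$ of $Z^n$ containing the values of $g$. Let $Y'$ be the image of the map $Y+\mathbf 1\to M$ which sends the extra point to $t$. This is a small subgraph of $M$. Let $R$ be a small bisimulation on $Y'$, with quotient map $q$.

By Proposition \ref{prop:se} and Lemma \ref{lem:se}, the restriction of $q$ to $Y$ is strict and $(n-1)$-truncated. Hence $q\circ g$ is $(n-1)$-truncated, and $q_t$ is an equivalence by Lemma \ref{lem:strict}. So $q$ is strict. By Lemma \ref{lem:criterion}, $Y'$ is strongly extensional, and therefore $t$ lies in $Z^n$.
\end{proof}

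By the results on locally small fixed-points in \cite[Section 5]{umst}, $(Z^n,\in)$ is thus an $\in$-structure of level $n$. It has empty set, $U$-restricted $n$-separation, exponentiation and natural numbers. For each $k\le n$ it has $k$-unordered tupling, $k$-replacement and $k$-union.

\begin{corollary}\label{cor:exact}
A small graph of level $n$ has an $(n-1)$-truncated decoration in $Z^n$ if and only if it is strongly extensional.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:sub}. For the other, apply Lemma \ref{lem:se} to the unfolding.
\end{proof}

For $n=0$ this is the formulation of AFA in terms of exact pictures \cite{aczel}, here obtained without resizing.

\medskip\noindent\textbf{Remark:} The model $V^n_\infty$ of Scott's axiom in \cite{gsv} consists of the trees whose child maps are hereditarily $(n-1)$-truncated. It is an $n$-type, so all its $(n+1)$-spheres are null. Its small subgraphs are therefore strongly extensional at level $n+1$. Hence the two hierarchies interleave inside $M$:
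\[ Z^0\subseteq V^0_\infty\subseteq Z^1\subseteq V^1_\infty\subseteq Z^2\subseteq\cdots \]

\section{The terminal $P^n_U$-coalgebra}

\subsection{Uniqueness of decorations}

At higher levels, being a decoration is a structure on a map. The uniqueness statement below includes this structure.

\begin{lemma}\label{lem:kernel}
Any two open morphisms $h,h':X\to Z^n$ have the same kernel.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, any sphere in $X$ factors through a strict morphism from a small graph. So we may assume that $X$ is small. Then $h'[\ker h]$ is a small bisimulation on $Z^n$, and consists of null spheres. Thus $\ker h\subseteq\ker h'$, and symmetrically.
\end{proof}

\begin{theorem}\label{thm:unique}
For every graph $X$, the type $\Open(X,Z^n)$ is a proposition.
\end{theorem}

\begin{proof}
We may assume given an open morphism $h:X\to Z^n$. Factor its underlying map through the $(n-1)$-image, as $q:X\to X'$ followed by $m:X'\to Z^n$. Then $X'$ is an $n$-type.

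We make $X'$ a graph by setting $\ol{x'}:=\ol{m\,x'}$ and lifting the child maps of $Z^n$ along $m$. For this we need an element of
\[ \prod_{x':X'}\ \prod_{b:\ol{m\,x'}}\fib\,m\,(\wt{m\,x'}\;b). \]
The fibers of $m$ are $(n-1)$-types, while $q$ and the maps $h_x$ are $(n-1)$-connected. By two uses of (C1), it suffices to treat $x'=q\,x$ and $b=h_x\,a$. There we take $q(\wt x\,a)$, with the path supplied by the morphism $h$.

With this structure $m$ is strict, and $q$ is open with $q_x:=h_x$. By (C2), $X'$ has level $n$.

Any open $h':X\to Z^n$ satisfies $\ker q\subseteq\ker h=\ker h'$. So it factors through $q$, by Lemma \ref{lem:factor}. Lemma \ref{lem:descent} now gives
\[ \Open(X,Z^n)\simeq\Open(X',Z^n). \]

Any open $k:X'\to Z^n$ has the same kernel as $m$. By Lemma \ref{lem:reflect} it is $(n-1)$-truncated, and by Lemma \ref{lem:strict} it is strict. So $\Open(X',Z^n)$ is the type of strict morphisms into a subgraph of $M$, which is a proposition.
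\end{proof}

\subsection{Existence of decorations}

\begin{theorem}\label{thm:exist}
For each $n$, the following are equivalent:
\begin{enumerate}
\item $\Open(X,Z^n)$ is contractible for every graph $X$,
\item $P^n_U$ has a terminal coalgebra,
\item every small graph has a greatest small bisimulation.
\end{enumerate}
In that case the terminal coalgebra is $Z^n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dec}, (1) implies that $Z^n$ is terminal.

Assume (2), with terminal coalgebra $W$, and let $X$ be a small graph. Let $h$ be the composite $X\to X/\emptyset\to W$. Its kernel is a small bisimulation, by Lemma \ref{lem:bisim}. Let $R$ be any other. By Lemma \ref{lem:descent}, the map $X\to X/R$ factors through an open morphism $X/\emptyset\to X/R$. By terminality, $X/\emptyset\to W$ is the composite of this morphism with $X/R\to W$. Hence $R\subseteq\ker h$, which proves (3).

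Assume (3). By Theorem \ref{thm:unique}, it suffices to construct an open morphism $X\to Z^n$.

First let $X$ be small, with greatest small bisimulation $R$. We claim that $X/R$ is strongly extensional. Let $\delta$ belong to a small bisimulation $S$ on $X/R$. By Lemma \ref{lem:sections}, we may assume $\delta=q\circ\gamma$. The preimage of $S$ is a small bisimulation containing $\gamma$. So $\gamma$ is in $R$, and $\delta$ is null. This proves the claim. The unfolding of $X/R$ therefore lands in $Z^n$, and $u\circ q$ is the required morphism.

Next let $X=M$. For $t:M$, let $\langle t\rangle$ be the least subgraph containing $t$. It is small, so we have an open morphism $d^t:\langle t\rangle\to Z^n$. Put $d\,t:=d^t\,t$. For a child $t':=\wt t\,a$, the restriction of $d^t$ to $\langle t'\rangle$ equals $d^{t'}$, by Theorem \ref{thm:unique}. Hence $d^t\circ\wt t\sim d\circ\wt t$. The element of $D(d^t,t)$ thus gives an element of $D(d,t)$, which makes $d$ open.

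For an arbitrary graph, take $d\circ u$.
\end{proof}

\subsection{Small coinduction}

Consider small types $I$, $B\,i$ and $C\,i\,b$, for $i:I$ and $b:B\,i$, together with maps $r_{ib}:C\,i\,b\to I$. A predicate $S:I\to\Prop_U$ is \emph{consistent} if
\[ S\,i\ \to\ \prod_{b:B\,i}\exists(c:C\,i\,b).\ S(r_{ib}\,c)\qquad\text{for all } i:I. \]

\begin{definition}
\textbf{Small coinduction} is the statement that, for all such data, there is a greatest consistent predicate $I\to\Prop_U$.
\end{definition}

The union of all consistent predicates satisfies the displayed condition, but its values lie in $\Type$. Small coinduction says that these particular propositions are small. It therefore follows from propositional resizing, and also from the smallness of $\Prop_U$.

\begin{theorem}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item small coinduction,
\item $P^n_U$ has a terminal coalgebra for every $n:\mathbb N$,
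\item $P^0_U$ has a terminal coalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a small graph, let $I$ be its type of spheres. Let $B\,\gamma:=\sum_s\ol{\gamma\,s}$, let $C\,\gamma\,(s,a)$ be the type of sections through $a$, and let $r$ send $\alpha$ to $\gamma\cdot\alpha$. The consistent predicates are the small bisimulations. So (1) implies (2), by Theorem \ref{thm:exist}. Clearly (2) implies (3).

Assume (3), so that every graph has a decoration in $Z^0$. Given $I,B,C,r$, consider the following equations, in which $j(c)$ abbreviates $r_{ib}\,c$:
\begin{align*}
x_i&=\big\{\{e_{ib}\}\mid b:B\,i\big\}, &
y_i&=\big\{\{e_{ib},f_{ib}\}\mid b:B\,i\big\},\\
e_{ib}&=\{v_{ibc}\mid c:C\,i\,b\}, &
f_{ib}&=\{v_{ibc}\mid c:C\,i\,b\}\cup\{w_{ib}\},\\
w_{ib}&=\big\{\{x_{j(c')}\}\mid c':C\,i\,b\big\}, &
v_{ibc}&=\big\{\{x_{j(c')}\}\mid c':C\,i\,b\big\}\cup\big\{\{x_{j(c)},y_{j(c)}\}\big\}.
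\end{align*}
They describe a small graph, with a vertex for each unknown and for each inner singleton or pair. A decoration gives a solution in $Z^0$. If an unordered pair is a singleton, its two entries are equal. So extensionality gives
\[ x_i=y_i\ \leftrightarrow\ \forall b.\ e_{ib}=f_{ib}
\ \leftrightarrow\ \forall b\,\exists c.\ v_{ibc}=w_{ib}
\ \leftrightarrow\ \forall b\,\exists c.\ x_{j(c)}=y_{j(c)}. \]
Thus the small predicate $N\,i:=(x_i=y_i)$ is consistent.

Let $S$ be any consistent predicate. Let $R$ be the reflexive and symmetric closure of the relation on $Z^0$ which consists of the pairs
\begin{align*}
&(x_i,\,y_i),\quad (\{e_{ib}\},\,\{e_{ib},f_{ib}\}),\quad (e_{ib},\,f_{ib}) &&\text{whenever } S\,i,\\
&(w_{ib},\,v_{ibc}),\quad (\{x_{j(c)}\},\,\{x_{j(c)},y_{j(c)}\}) &&\text{whenever } S\,(j(c)).
\end{align*}
Read the five kinds of pairs in cyclic order. In a pair of any kind, each element of one side is either an element of the other side, or is related to one by a pair of the next kind. Consistency of $S$ is used for $(e_{ib},f_{ib})$, where it provides a $c$ such that $w_{ib}$ is related to $v_{ibc}$.

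So $R$ is a small bisimulation. Since $Z^0$ is strongly extensional, $S\subseteq N$. This proves (1).
\end{proof}

\begin{corollary}\label{cor:main}
Assume propositional resizing, or just small coinduction. Then, for every $n:\mathbb N$, the locally small $n$-type $Z^n$ is the terminal $P^n_U$-coalgebra. Moreover, let $X:\Type$ and let $E:X\to X\to\Type$ be such that each $\sum_yE\,x\,y$ is small. Then the type
\[ \sum_{d:X\to Z^n}\ \prod_{x:X}\ \prod_{z:Z^n}\bigg((z\in d\,x)\simeq\Big\|\sum_{y:X}E\,x\,y\times(d\,y=z)\Big\|_{n-1}\bigg) \]
is contractible.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:exist} and \ref{thm:equiv}, and Proposition \ref{prop:dec} with $\ol x:=\sum_yE\,x\,y$.
\end{proof}

Terminal coalgebras satisfy the internal axiom $n$-AFA by \cite[Section 4]{gsv}. So this axiom has a model at every level, together with the axioms listed after Theorem \ref{thm:fixed}.

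\section{A model with large reals}

We now show that small coinduction is strictly weaker than resizing. Let $\R_U$ be the type of two-sided Dedekind cuts with values in $\Prop_U$ \cite[Section 11.2]{hott}. It is locally small.

The subset collection scheme of constructive set theory implies \emph{fullness} \cite{ar}: for all sets $a$ and $b$, there is a set $c$ of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes a member of $c$. The next lemma is the usual derivation of the set of reals from fullness, read in type theory.

\begin{lemma}\label{lem:full}
If $V^0$ or $Z^0$ satisfies subset collection, then $\R_U$ is small.
\end{lemma}

\begin{proof}
Let $a$ represent the countable set of pairs of rationals $p<q$, and let $b$ represent $\{0,1\}$. By separation, the relations from $a$ to $b$ in the model correspond to $\Prop_U$-valued relations. As smallness is a proposition, we may take $c$ as in fullness. For $\rho\in c$, define
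\[ L_\rho\,p:=\exists(p<p'<q').\ \rho((p',q'),0),\qquad
   R_\rho\,q:=\exists(p'<q'<q).\ \rho((p',q'),1). \]

Given a cut $(L,R)$, relate $(p,q)$ to $0$ if $L\,p$, and to $1$ if $R\,q$. This relation is total, by locatedness, so it includes some $\rho\in c$. Clearly $L_\rho\subseteq L$. Conversely, if $L\,p$, take $p<p'<q'$ with $L\,q'$. Then $R\,q'$ fails, so totality of $\rho$ gives $\rho((p',q'),0)$. Hence $L_\rho=L$, and likewise $R_\rho=R$.

So the small type of those $\rho\in c$ for which $(L_\rho,R_\rho)$ is a cut surjects onto $\R_U$. As $\R_U$ is locally small, it is small.
\end{proof}

For the next theorem we work in ZFC with sufficiently many inaccessible cardinals. We use Shulman's theorem \cite{shulman} that every Grothendieck $\infty$-topos models type theory with univalent universes $\mathcal U_\kappa$, which classify the $\kappa$-small maps, for sufficiently large inaccessible $\kappa$. Universes are \`a la Tarski, and their closure under pushouts and W-types is understood up to equivalence.

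\begin{theorem}\label{thm:model}
There is a model of our type theory, with W-types, which validates small coinduction but validates none of the following:
\begin{enumerate}
\item the smallness of $\R_U$,
\item propositional resizing, or the smallness of $\Prop_U$,
\item subset collection in $V^0$, or in $Z^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\R^+$ be the real line with one point added, whose open sets are those of $\R$ and the whole space. Let $\mathcal X$ be its $\infty$-topos of sheaves. We use two properties of $\mathcal X$.

First, a monomorphism into an object $\Gamma$ is an equivalence if it is one over $\R$ and every global point of $\Gamma$ lifts. This is immediate from the list of open sets.

Second, the constant sheaf functor $\Delta$ is fully faithful and preserves all limits, as well as all colimits. Indeed, $\Delta A$ has the value $A$ on $\R^+$, since global sections form the stalk at the new point. It also has the value $A$ on every non-empty open interval, since intervals are paracompact and contractible \cite[Section 7.1]{htt}. Together with the empty set, these open sets form a basis closed under finite intersections. So they detect equivalences of sheaves, and limits are computed on each of them separately.

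\emph{The universe.} Take inaccessibles $\kappa<\kappa'$, and interpret $\Type$ as $\mathcal U_{\kappa'}$. Let $U$ be the subobject of $\mathcal U_\kappa$ which is all of $\mathcal U_\kappa$ over the open subsets of $\R$, and whose global points are the constant $\kappa$-small sheaves. This is a subsheaf, because every open cover of $\R^+$ contains $\R^+$. As a subtype of a univalent universe, it is univalent. A $\kappa$-small family belongs to $U$ exactly when its fibers over global points are constant.

Hence closure of $U$ under a type former need only be checked at the global points of the context of its parameters. There, a type in $U$ has the form $\Delta A$, and a family $\Delta A\to U$ is an $A$-indexed diagram of constant sheaves. Its $\Sigma$-type and $\Pi$-type are the colimit and the limit of this diagram, so they are constant. Since $\Delta$ is fully faithful, the same reasoning covers identity types, pushouts, finite types and $\mathbb N$. A W-type with constant parameters is constructed by transfinite iteration of such limits and colimits, so it is constant too.

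\emph{Small coinduction.} The existence of a greatest consistent predicate is a proposition in the context of the data $I,B,C,r$. It holds over $\R$, where $U$ contains all propositions.

At a global point of the context, the data are obtained by applying $\Delta$ to data $I_0,B_0,C_0,r_0$ in spaces. Let $N\subseteq I_0$ be the greatest consistent predicate for the latter. Consistency is expressed by finite limits and images, so it is preserved by $\Delta$ and by taking stalks. In particular, $\Delta N$ is consistent, and it is $U$-valued.

Let $S\hookrightarrow\Gamma\times\Delta I_0$ be a consistent predicate in any context $\Gamma$. At each point of each stalk of $\Gamma$, it gives a consistent predicate on $I_0$, which is contained in $N$. Inclusions of subobjects can be tested on stalks, so $S\subseteq\Gamma\times\Delta N$. Thus $\Delta N$ is greatest.

\emph{The failures.} Over $\R$, the type $\Prop_U$ is the subobject classifier. So $\R_U$ restricts to the sheaf of continuous real-valued functions on $\R$ \cite[Section VI.8]{mm}, which is not constant. If the model validated (1), then $\R_U$ would be equivalent to a global point of $U$, and so would be constant. Hence it does not validate (1).

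The smallness of $\Prop_U$ implies (1), and so does either form of (3), by Lemma \ref{lem:full}. Finally, the proposition given by the open subset $\R\subseteq\R^+$ is not constant, so it cannot be resized.
\end{proof}

The cumulative hierarchy of the HoTT Book is equivalent to $V^0$ \cite{gylterud}. The Book leaves open whether it satisfies the collection axioms of constructive set theory \cite[Chapter 10]{hott}. Theorem \ref{thm:model} answers this for subset collection: it is not provable.

\section{Conclusion and future work}

We have constructed, at each type level, the counterpart of Aczel's universe. It is the type $Z^n$ of trees which unfold strongly extensional graphs. It is a fixed-point of $P^n_U$, and decorations in it are unique, without any impredicative assumption. It is terminal as soon as greatest bisimulations are small. Passing from level $0$ to the higher levels requires no further assumption.

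\subsection{Related work}

Bisimulation, strong extensionality and exact pictures for sets are developed by Aczel \cite{aczel}. The quotient construction of terminal coalgebras is due to Aczel and Mendler \cite{am}. The description of the terminal coalgebra of the finite powerset functor by strongly extensional trees is due to Worrell \cite{worrell}, and Veltri \cite{veltri} studied that coalgebra in HoTT. The closest earlier work is \cite{gsv}. It contains the case $n=0$ of Corollary \ref{cor:main} under resizing, as well as the idea of finding fixed-points of $P^n_U$ inside $M$.

The encoding of existential quantifiers in Theorem \ref{thm:equiv} is a form of the technique known as defender's forcing in bisimulation games \cite{js}.

Lubarsky and Rathjen \cite{lr} showed that constructive set theory with exponentiation in place of subset collection does not prove that the Dedekind reals form a set. Their model also plays the generic real over $\R$ against constant sets, and Theorem \ref{thm:model} carries this idea over to univalent universes. Swan \cite{swan} studies the smallness of the Dedekind reals in cubical sets.

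\subsection{Future work}

The provability of small coinduction remains open. The model of Theorem \ref{thm:model} satisfies it, so a refutation will need a different kind of universe. It would also be interesting to treat functors which combine several levels, such as $P^0_U\times P^1_U$, where spheres of different dimensions interact. The results of this paper have not been formalised.

\end{document}
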